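\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\tikzset{uv/.style={x={(0.11cm,-0.190526cm)},y={(0.22cm,0cm)},line join=round}}
\newcommand{\LStone}[2]{\filldraw[fill=white,shift={({#1},{#2})}]
 (-1,0)--(-1,-1)--(0,-2)--(1,-2)--(1,-1)--(2,-1)--(2,0)--(1,1)--(0,1)--(-1,2)--(-2,2)--(-2,1)--cycle;}
\newcommand{\RStone}[2]{\filldraw[fill=black!40,shift={({#1},{#2})}]
 (1,0)--(1,1)--(0,2)--(-1,2)--(-1,1)--(-2,1)--(-2,0)--(-1,-1)--(0,-1)--(1,-2)--(2,-2)--(2,-1)--cycle;}
\newcommand{\Bone}[3]{\filldraw[fill=#3,shift={({#1},{#2})}]
 (1,0)--(2,0)--(2,1)--(1,2)--(0,2)--(0,1)--(-1,1)--(-1,0)--(-2,0)--(-2,-1)--(-1,-2)--(0,-2)--(0,-1)--(1,-1)--cycle;}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the pentagonal number theorem\\ for tribone tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
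\noindent
Kim and Propp proved that the $(a,b)$-benzel has a tribone tiling
exactly when $a$ and $b$ are the two pentagonal numbers $k(3k\pm1)/2$ for some $k$.
We give a short, self-contained proof.
For necessity, we cut the benzel along two diagonals into four easily tiled pieces
and read off its Conway-Lagarias invariant.
For sufficiency, we show that one fixed partition of the hexagonal grid into straight bands
cuts every pentagonal benzel into segments whose lengths are multiples of 3.
\end{abstract}

\section{Introduction} \label{sec-intro}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[uv]
\foreach \p in {2,-1,-4,-7,-10,-13} {\foreach \q in {4,7,10}
  {\Bone{\p}{\q}{black!15} \RStone{\q}{\p}}}
\foreach \m in {0,...,4} {\foreach \i in {0,...,\m}
  {\LStone{1-3*\i}{1-3*\m+3*\i}}}
\LStone{5}{5} \LStone{8}{5} \LStone{5}{8}
\draw (-15,12)--(-15,3)--(3,-15)--(12,-15)--(12,3)--(3,12)--cycle;
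\draw[very thick,dashed] (3,-15)--(3,12) (-15,3)--(12,3);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[uv]
\foreach \ang/\tone in {0/15,120/40,240/0} {
 \begin{scope}[rotate=\ang]
 \foreach \n/\m/\cnt in {1/1/1,2/2/2,3/2/3,4/3/3,5/3/3,6/3/3,7/6/2,8/9/1}
  {\foreach \j in {1,...,\cnt} {\Bone{\m+3*\j-1-3*\n}{\m+3*\j-2}{black!\tone}}}
 \end{scope}}
\draw (-15,12)--(-15,3)--(3,-15)--(12,-15)--(12,3)--(3,12)--cycle;
\end{tikzpicture}
\end{center}
\caption{The (15,12)-benzel, tiled as in section~\ref{sec-cut} (left)
and as in section~\ref{sec-construct} (right).}
\label{fig:two}
\end{figure}

Figure~\ref{fig:two} shows two tilings of a {\em benzel},
one of a family of regions in the hexagonal grid introduced by Propp~\cite{Pro}.
The tiling on the right uses only {\em tribones}, or {\em bones},
each made of three consecutive cells in a line.
The tiling on the left also uses {\em stones},
each made of three mutually adjacent cells and pointing either left or right.
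Kim and Propp~\cite{KiPr} determined when the stones can be dispensed with
(Theorem 3 below):

\begin{center}
\fbox{\parbox{310pt}{
A bone tiling of the $(a,b)$-benzel exists exactly when\\
$\{a,b\}=\{k(3k-1)/2,\ k(3k+1)/2\}$ for an integer $k\geq2$.}}
\end{center}

The obstruction was found by Conway and Lagarias~\cite{CoLa}:
all stones-and-bones tilings of a simply-connected region
have the same excess of right stones over left stones.
To evaluate this invariant, Kim and Propp write down the boundary word of the benzel
and a ``shadow'' of that word for each residue of $a+b$ mod 3.
They argue that each shadow encloses an area quadratic in $a$ and $b$,
fit each of the three quadratics to six small benzels, and then locate the integer zeros.
For the converse they describe a sector of the benzel by two further words
and compare the height sequences of those words.
We know of no other proof. The later articles~\cite{DLPY,DFLPY,BCL}
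are chiefly concerned with counting tilings in which stones are allowed.

The proof given here needs no description of the boundary of a benzel and no fitting of coefficients.
Two diagonals cut the benzel into two parallelograms and two triangles,
each filled by translates of a single tile.
In the main case there are $st$ right stones and $\binom s2+\binom t2$ left stones,
where $s=(2a-b)/3$ and $t=(2b-a)/3$, and the pentagonal condition is the equation
$$\binom s2+\binom t2=st.$$
For the converse we use the same tiling as~\cite{KiPr}, which is due to Kim.
What is new there is a description of it by one pair of inequalities, independent of $k$,
which makes it quick to verify.

Section~\ref{sec-boxes} sets up coordinates.
Section~\ref{sec-invariant} proves the Conway-Lagarias theorem for benzels (Theorem 1).
That theorem is quoted without proof in~\cite{KiPr}, and a reader willing to quote it can skip the section.
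Section~\ref{sec-cut} tiles every benzel by stones and bones (Theorem 2),
section~\ref{sec-balance} deduces necessity,
and section~\ref{sec-construct} proves sufficiency.

\section{Stones, bones, and boxes} \label{sec-boxes}

We use the barycentric coordinates of~\cite{Pro},
with signs chosen to match the placement of the grid in~\cite{KiPr}.
All congruences are mod 3.

Let $\omega=e^{2\pi i/3}$, and write points of the complex plane as
$-(x+y\omega+z\omega^2)$ with $x,y,z$ real and $x+y+z=1$.
The {\em cells} are the unit hexagons centered at the points with $x,y,z\in\mathbb Z$,
with corners displaced from the center by $\pm1,\pm\omega,\pm\omega^2$.
A cell is named by its center. Put
$$u=y-z,\qquad v=z-x,\qquad w=x-y.$$
Then the point in question is $v-u\omega$, and
\begin{equation} \label{eq-row}
u+v+w=0,\qquad v-u=3z-1.
\end{equation}
So the cells correspond to the integer pairs $(u,v)$ with $u-v\equiv1$.
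The cells with a given value of $z$ form a straight {\em row},
along which $u$ and $v$ both advance in steps of 1.

Let $a,b$ be integers with $2\leq a\leq2b$ and $2\leq b\leq2a$.
The {\em $(a,b)$-benzel} consists of the cells contained in the hexagon with vertices
$\omega^j(a\omega+b)$ and $-\omega^j(a+b\omega)$, $j=0,1,2$.
In the coordinates $(u,v,w)$ these vertices are the permutations of $(-a,b,a-b)$,
so the hexagon is given by $-a\leq u,v,w\leq b$.
The corners of a cell differ from its center by the permutations of $(1,0,-1)$.
Hence the benzel is the set of cells with
\begin{equation} \label{eq-benzel}
-a<u,v,w<b.
\end{equation}
Permuting $x,y,z$ cyclically rotates the benzel onto itself.
Exchanging two of them reflects it onto the $(b,a)$-benzel.

For integers $p,q$, let the {\em box} at $(p,q)$ be the set of cells
with $|u-p|\leq1$ and $|v-q|\leq1$.
Three of these nine pairs $(u,v)$ are cells, and they always form a tile:
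$$\begin{array}{c|c|c|l}
p-q & (u-p,\ v-q) & \mbox{as complex numbers} & \mbox{tile}\\ \hline
\equiv0  & (0,-1),\ (1,0),\ (-1,1) & -1,\ -\omega,\ -\omega^2 & \mbox{left stone}\\
\equiv1  & (-1,-1),\ (0,0),\ (1,1) & \omega-1,\ 0,\ 1-\omega  & \mbox{bone}\\
\equiv-1 & (0,1),\ (-1,0),\ (1,-1) & 1,\ \omega,\ \omega^2    & \mbox{right stone}
\end{array}$$

\section{Colors and the Conway-Lagarias invariant} \label{sec-invariant}

The argument in this section is the signed area argument of
Conway and Lagarias~\cite{CoLa} and Thurston~\cite{Thur}, with a coloring in place of their groups.
Related treatments of ribbon tilings appear in~\cite{MoPa,Shef}.

Give each cell the color $\chi=\omega^u$.
This is the proper 3-coloring of the grid, which is unique up to permuting the colors.
Every stone and every bone contains one cell of each color.
Label each directed edge of the grid with
$$\delta=\chi(\mbox{cell on its left})-\chi(\mbox{cell on its right}).$$
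Reversing an edge negates its label.
The labels counterclockwise around a cell of color $\chi$ add up to
$6\chi-3\omega\chi-3\omega^2\chi=9\chi$.
Therefore the labels around any union of non-overlapping tiles add up to 0.

Suppose the labels $\delta_1,\dots,\delta_n$ along a closed path $\gamma$ add up to 0.
They are then the steps $\delta_i=h_i-h_{i-1}$ of a closed polygon, the {\em shadow} of $\gamma$.
Its signed area is
\begin{equation} \label{eq-area}
A(\gamma)=\frac12\sum_i h_{i-1}\times h_i=\frac12\sum_{i<j}\delta_i\times\delta_j,
\end{equation}
where $h\times h'=\operatorname{Im}(\bar h h')$.
This number depends neither on $h_0$ nor on where $\gamma$ starts.

We first evaluate $A$ on the counterclockwise boundary of each tile.
Translating a tile multiplies all its labels by one power of $\omega$, which leaves $A$ unchanged.
For the left stone $\{-1,-\omega,-\omega^2\}$ the labels are
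$$1-\omega,\quad 1-\omega^2,\quad 1-\omega,\quad 1-\omega^2,$$
followed by $\omega$ times these and then $\omega^2$ times these.
Its shadow is the counterclockwise triangle with vertices $0$, $6$, $6+6\omega$,
with two triangular teeth added to the outside of each side.
So $A$ takes a positive value $\alpha$ on left stones.

Reflection in the line through the three centers of a bone
fixes a cell of each color, so it preserves the coloring.
It therefore carries any tile to a tile with the same counterclockwise labels in the opposite order,
and by~\eqref{eq-area} this negates $A$.
Such a reflection fixes the bone in question and turns left stones into right stones.
Hence $A=0$ on bones and $A=-\alpha$ on right stones.

Now take a stones-and-bones tiling of a benzel,
and let $G$ be the graph formed by the boundaries of the tiles.
By~\eqref{eq-benzel}, the cells of the benzel in any one row are consecutive.
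So from a cell outside the benzel one can walk to infinity along its row without crossing $G$.
It follows that every simple cycle of $G$ encloses a union of tiles, and so has label sum 0.
Thus there is a function $h$ on the vertices of $G$
such that each edge $\xi\to\eta$ of $G$ has label $h(\eta)-h(\xi)$.

Add up $\frac12h(\xi)\times h(\eta)$ over the counterclockwise boundaries of all the tiles.
The total is $\alpha$ times the excess of left stones over right stones.
On the other hand, an edge shared by two tiles contributes two terms that cancel.
What remains is the sum of $A(\gamma)$ over the closed paths $\gamma$ that bound the benzel,
and this does not involve the tiling. Since $\alpha\neq0$, we have proved:

\bigskip

{\bf Theorem 1} (Conway and Lagarias): The number of left stones minus the number of right stones
takes the same value in all stones-and-bones tilings of a given benzel.

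\section{Cutting a benzel into four pieces} \label{sec-cut}

By Theorem 1, one tiling of each benzel is enough to find its invariant.
We build one out of boxes.

Fix an integer $c$. The boxes with $p\equiv q\equiv c+1$ tile the plane by left stones.
On such a stone each of $u,v,w$ takes three consecutive values,
and the middle values $p$, $q$, $-p-q$ are all congruent to $c+1$.
So if $m\equiv c$, the inequality $u<m$ holds on all of the stone or on none of it,
and likewise for $v$ and $w$. This gives the following rule.

\begin{quote}
$(*)$ A set of cells defined by conditions $u<m$ or $u\geq m$, and similar conditions on $v$ and $w$,
is tiled by left stones if all the thresholds $m$ are congruent mod 3.
\end{quote}

If $a+b\equiv1$, the rule applies to the whole benzel, whose thresholds are $1-a$ and $b$.
(This is the tiling of~\cite[Theorem 1.1]{DLPY}.)

Otherwise $a+b\equiv-\eps$ with $\eps\in\{0,1\}$.
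Put $d=a-b$, and define integers $s,t\geq0$ by
$$a+d=2a-b=3s+\eps,\qquad b-d=2b-a=3t+\eps.$$
The lines $u=d$ and $v=d$ are the dashed diagonals in Figure~\ref{fig:two}.
We claim that they divide the benzel into the following four sets of cells, some of which may be empty:
$$\begin{array}{ll}
P:  & -a<u\leq d-\eps,\quad d+\eps\leq v<b;\\[2pt]
P': & -a<v\leq d-\eps,\quad d+\eps\leq u<b;\\[2pt]
S:  & u,v<d+\eps,\quad w<b;\\[2pt]
T:  & u,v>d-\eps,\quad w>-a.
\end{array}$$
Since $(d,d)$ is not a cell, every cell satisfies the conditions involving $d$
in exactly one of the four lines.
The remaining conditions are among those of~\eqref{eq-benzel},
so we need only check that each set lies in the benzel.
In $P$ and $P'$, both $u$ and $v$ lie strictly between $-a$ and $b$,
and so does $w$, because $-b=d-a<u+v<d+b=a$.
In $S$ we have $u<d+\eps\leq b$ and $u=-v-w>-d-b=-a$, likewise for $v$, and $w>-2d\geq-a$.
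In $T$ we have $u>d-\eps\geq-a$ and $u=-v-w<a-d=b$, likewise for $v$, and $w<-2d\leq b$.

In the $(u,v)$-plane, $P$ is a $3s$-by-$3t$ rectangle, so it splits into $st$ boxes.
These have $p\equiv2-a$ and $q\equiv b-2$, so $p-q\equiv1+\eps\not\equiv0$.
In the same way $P'$ splits into $st$ boxes, with $p-q\equiv-(1+\eps)$.
Thus one of $P,P'$ is tiled by $st$ bones and the other by $st$ right stones.

The thresholds of $S$ are $d+\eps\equiv b$, and those of $T$ are $d-\eps+1\equiv1-a$,
so $(*)$ tiles both sets by left stones.
The middle values of $(u,v,w)$ on these stones are the triples with sum 0 of the form
$$\begin{array}{ll}
(d+\eps-2,\ d+\eps-2,\ b-2)-3(i,j,l) & \mbox{for $S$},\\[2pt]
(d-\eps+2,\ d-\eps+2,\ 2-a)+3(i,j,l) & \mbox{for $T$},
\end{array}$$
where $i,j,l$ are nonnegative integers.
The sum is 0 when $i+j+l$ equals $s+\eps-2$ in the first case and $t+\eps-2$ in the second.
Counting the solutions, we obtain:

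\bigskip

{\bf Theorem 2}: If $a+b\equiv1$, the $(a,b)$-benzel has a tiling by left stones alone.
Otherwise it has a tiling by $st$ bones, $st$ right stones,
and $\binom{s+\eps}2+\binom{t+\eps}2$ left stones.

\section{When the stones balance} \label{sec-balance}

Suppose the $(a,b)$-benzel has a bone tiling.
By Theorem 1, the tiling of Theorem 2 must then have as many left stones as right stones.
This rules out $a+b\equiv1$, because every benzel contains the cell $(x,y,z)=(1,0,0)$ and so is nonempty.
In the other two cases we get $\binom{s+\eps}2+\binom{t+\eps}2=st$, that is,
$$(s-t)^2=\left\{\begin{array}{ll}
s+t & \mbox{if $\eps=0$},\\
-(s+t) & \mbox{if $\eps=1$}.
\end{array}\right.$$
Now $s-t=d$, and $3(s+t)=a+b-2\eps>0$. So $\eps=0$ and $a+b=3d^2$.
Together with $a-b=d$ this gives
$$a=d(3d+1)/2,\qquad b=d(3d-1)/2.$$
Hence $\{a,b\}=\{k(3k-1)/2,\ k(3k+1)/2\}$ with $k=|d|$, and $k\geq2$ because $a+b\geq4$.

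\section{Constructing a tiling from bands} \label{sec-construct}

Let $r(1),r(2),r(3),\dots$ be the sequence $1,2,2,3,3,3,\dots$ in which $j$ occurs $j$ times.
Thus $1\leq r(n)\leq n$, and for integers $j\geq0$,
\begin{equation} \label{eq-r}
r(n)\leq j\iff n\leq j(j+1)/2.
\end{equation}
For each $n\geq1$ define three {\em bands} of cells, which are rotations of one another:
$$\begin{array}{lll}
Z_n: & z=n, & u\leq r(n)\leq v;\\[2pt]
X_n: & x=n, & v\leq r(n)\leq w;\\[2pt]
Y_n: & y=n, & w\leq r(n)\leq u.
\end{array}$$

We first show that {\em every cell of the grid lies in exactly one band}.
Since $x+y+z=1$, some but not all of the integers $x,y,z$ are positive.
After a rotation we may assume that $y\leq0<z$.
The only bands that can contain the cell are then $Z_z$ and, if $x>0$, $X_x$.
Since $u=y-z<0$, the cell lies in $Z_z$ exactly when $r(z)\leq v$.
If $x\leq0$ this holds, because $v=z-x\geq z$, and we are done.
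If $x>0$, then $w=x-y\geq x\geq r(x)$, so the cell lies in $X_x$ exactly when $v\leq r(x)$.
For $v\leq0$ the cell is therefore in $X_x$ and not in $Z_z$.
For $v\geq1$, using~\eqref{eq-r} and $x=z-v$, we get
$$r(z)\leq v\iff z\leq\frac{v(v+1)}2\iff x\leq\frac{v(v-1)}2\iff r(x)<v,$$
so again the cell lies in exactly one of the two bands.

Now let $a=k(3k+1)/2$ and $b=k(3k-1)/2$ with $k\geq2$; the opposite order follows by reflection.
In the notation of section~\ref{sec-cut} we have $\eps=0$, $d=k$, $s=k(k+1)/2$, and $t=k(k-1)/2$, so
$$a=3s-k=3t+2k,\qquad b=3t+k.$$
We show that {\em every band meets the benzel in a run of consecutive cells
whose length is a multiple of 3}.
By symmetry it is enough to consider $Z_n$. Write $r=r(n)$.
On the row $z=n$, \eqref{eq-row} gives $u=v-3n+1$ and $w=3n-1-2v$.
So $Z_n$ consists of the $3n$ cells of this row with $r\leq v<r+3n$.

If $n\leq t$, then $r<k$.
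On $Z_n$ each of $u,v,w$ lies strictly between $-(3n+2r)$ and $3n+r$,
hence strictly between $-a$ and $b$.
So all $3n$ cells of the band lie in the benzel.

If $n>t$, then $r\geq k$. Put $m=\max(r,\,3n-a)$.
A cell of $Z_n$ that lies in the benzel has $r\leq v<b$ and $u>-a$, so $m\leq v<b$.
Conversely, a cell of the row with $m\leq v<b$ satisfies
$$-a<u\leq b-3n<k\leq r\leq v<b,$$
so it lies both in $Z_n$ and in the piece $P$ of the benzel.
The run therefore has $\max(0,\,b-m)$ cells.
To find $m$, note that $3n-a=k+3(n-s)$.
For $n\leq s$ we have $r=k$, so $m=k$.
For $n>s$ we have $r\leq k+(n-s)$, so $m=k+3(n-s)$.
In both cases $m\equiv k\equiv b$, as required.

Cutting each run into groups of three cells now tiles the benzel by bones.
With section~\ref{sec-balance}, this completes the proof of:

\bigskip

{\bf Theorem 3} (Kim and Propp): Let $2\leq a\leq2b$ and $2\leq b\leq2a$.
A tiling of the $(a,b)$-benzel by bones exists if and only if
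$\{a,b\}=\{k(3k-1)/2,\ k(3k+1)/2\}$ for some integer $k\geq2$.

\section{Further questions} \label{sec-questions}

Propp~\cite[Problems 4 and 7]{Pro} asks whether every benzel can be tiled
using bones together with just one kind of stone, the kind dictated by the sign of the invariant.
The tiling of Theorem 2 keeps its left stones and right stones in separate blocks.
Can they be brought together by local moves, and traded in pairs for bones, until one kind runs out?
A simple procedure for doing so would answer Propp's questions,
and it would derive both halves of Theorem 3 from a single tiling.

\begin{thebibliography}{9}

\bibitem{BCL}
S.~H. Byun, M. Ciucu, and Y.-L. Lee,
Propp's benzels and Lai's nearly symmetric hexagons with holes,
arXiv:2406.18419.

\bibitem{CoLa}
J.~H. Conway and J.~C. Lagarias,
Tiling with polyominoes and combinatorial group theory,
{\em J. Combin. Theory Ser. A} {\bf 53} (1990), 183--208.

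\bibitem{DFLPY}
C. Defant, L. Foster, R. Li, J. Propp, and B. Young,
Tilings of benzels via generalized compression,
arXiv:2403.07663.

\bibitem{DLPY}
C. Defant, R. Li, J. Propp, and B. Young,
Tilings of benzels via the abacus bijection,
{\em Combinatorial Theory} {\bf 3}(2) (2023); arXiv:2209.05717.

\bibitem{KiPr}
J. Kim and J. Propp,
A pentagonal number theorem for tribone tilings,
{\em Electron. J. Combin.} {\bf 30}(3) (2023), \#P3.26; arXiv:2206.04223.

\bibitem{MoPa}
C. Moore and I. Pak,
Ribbon tile invariants from the signed area,
{\em J. Combin. Theory Ser. A} {\bf 98} (2002), 1--16.

\bibitem{Pro}
J. Propp,
Trimer covers in the triangular grid: twenty mostly open problems,
arXiv:2206.06472.

\bibitem{Shef}
S. Sheffield,
Ribbon tilings and multidimensional height functions,
{\em Trans. Amer. Math. Soc.} {\bf 354} (2002), 4789--4813.

\bibitem{Thur}
W.~P. Thurston,
Conway's tiling groups,
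{\em Amer. Math. Monthly} {\bf 97} (1990), 757--773.

\end{thebibliography}

\end{document}
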